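\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aq}{\mathcal{A}_q(Q)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\arc}[1]{\langle #1\rangle}

\begin{document}

\title[The quantum atomic basis of type $\widetilde{A}_{2n-1,1}$]
{An elementary proof of the atomic basis theorem for the quantum cluster
algebra of type $\widetilde{A}_{2n-1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum cluster algebra, atomic basis, positivity}

\begin{abstract}
Let $Q$ be the affine quiver of type $\widetilde{A}_{2n-1,1}$. Ding, Xu and
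Chen showed that the quantum cluster monomials and the elements
$F_m(X_\delta)X_E$, with $E$ regular rigid, form a bar-invariant atomic basis
of $\Aq$. We give a short proof for all $n\geq 1$. The multiplication formulas
and positivity come from one family of $2\times2$ quantum determinants.
Linear independence and atomicity then follow together from inequalities
between positive real functions.
\end{abstract}

\maketitle

\section{Introduction}

The search for canonical bases is one of the original motivations for the
cluster algebras of Fomin and Zelevinsky \cite{FZ} and for their quantization
by Berenstein and Zelevinsky \cite{BZ}. An element of such an algebra is
positive if its Laurent expansion in every cluster has nonnegative
coefficients. A basis is atomic if its nonnegative combinations are exactly the
positive elements. Sherman and Zelevinsky \cite{SZ} found atomic bases in the
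finite and affine types of rank two, and Dupont and Thomas \cite{DT} found them
in type $\widetilde A$.

In the quantum setting, Ding and Xu \cite{DX} treated the Kronecker quiver, and
Ding, Xu and Chen \cite{DXC} obtained an atomic basis $\cB$ in type
$\widetilde A_{2n-1,1}$. Their proof rests on four substantial results: the
multiplication theorems for quantum cluster characters, the theory of standard
monomials \cite{BZ,BZ2}, the positivity of quantum cluster variables
\cite{Da,KQ}, and the analysis of classical Laurent expansions in \cite{DT}.
Later Mandel and Qin \cite{MQ} proved that quantum bracelets are atomic for all
unpunctured surfaces, using scattering diagrams and the quantum theta functions
of \cite{DM}. For these surfaces, positivity of the quantum cluster variables
also follows from the perfect matching formula of Huang \cite{Hu}.

In this paper we prove the theorem of Ding, Xu and Chen (Theorem~\ref{main})
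without any of these results. Beyond the definition of a quantum cluster
algebra, the proof uses only the combinatorics of flips in an annulus. Cluster
characters serve only to translate the statement. There are three steps.
\begin{enumerate}
\item The determinants $y_{ij}=x_ix_{j+p}-qx_{i+p}x_j$, where $p=2n-1$ and the
$x_i$ are the non-regular cluster variables, factor in the ambient skew-field.
This gives every relation we need, and a subtraction-free recursion which
proves positivity.
\item To show that $\cB$ spans, we resolve crossings. The process stops because
products of cluster variables specialize to positive integers.
\item A monomial occurring in a positive element is bounded by that element on
the positive orthant. Such bounds, together with the Dehn twist, separate the
elements of $\cB$. No expansion formula, denominator vector or $g$-vector is
needed.
\end{enumerate}

Several ideas are borrowed. The factorization in (1) is a quantum form of the
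noncommutative angles of Berenstein and Retakh \cite{BR}, and \eqref{ncptolemy}
is their Ptolemy identity up to a sign convention. Conserved quantities like
that in Proposition~\ref{linear} appear in \cite{DK,BR}. The linear relations
for the $x_i$, and their use to prove that $F_m(X_\delta)$ is positive, are from
\cite{DXC} (see \cite{KS} for $q=1$); we reprove them. Resolving crossings is
the usual way to prove spanning \cite{MSW}. Detecting a basis element by one
Laurent monomial in a sufficiently twisted cluster is the strategy of
\cite{SZ,DT}. Lemma~\ref{compare} is a form of the proper Laurent monomial
property \cite{CL}, which Cao \cite{Cao} has recently established for global
monomials on positive spaces, and we claim no novelty for it. Our main
contribution is the proof of Lemma~\ref{separate}, where inequalities also
handle the elements $F_m(X_\delta)X_E$.

Section 2 fixes the notation. Section 3 derives the relations and describes the
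clusters. In Section 4 we prove the theorem and recover the second basis
$\mathcal S$ of \cite{DXC}.

\section{Preliminaries}

\subsection{Quantum cluster algebras}
Fix $n\geq1$, put $p=2n-1$, and let $v=q^{\frac12}$ be an indeterminate. The
quiver $Q$ has vertices $0,\dots,p$ (numbered $1,\dots,2n$ in \cite{DXC}), arrows
$i\to i+1$ for $0\le i<p$, and one more arrow $0\to p$. Let $B=(b_{ij})$, where
$b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$.
Write $\epsilon(k)\in\{0,1\}$ for the parity of $k$, and define a skew-symmetric
form on $\ZZ^{2n}$ by
\[
\Lambda(\e_i,\e_j)=\epsilon(j-i)\qquad(0\le i\le j\le p).
\]
Then $B^{tr}\Lambda=2\mathbf I$. The quantum torus has the
$\ZZ[v^{\pm1}]$-basis $\{X^{\mathbf a}\mid\mathbf a\in\ZZ^{2n}\}$, with
$X^{\mathbf a}X^{\mathbf c}=v^{\Lambda(\mathbf a,\mathbf c)}X^{\mathbf a+\mathbf c}$.
Let $\mathcal F$ be its skew-field of fractions. The bar-involution is the
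anti-automorphism of $\mathcal F$ which fixes each $X^{\mathbf a}$ and inverts
$v$.

The initial cluster consists of the $x_i=X^{\e_i}$. Mutation at $k$ replaces
$x_k$ by
\begin{equation}\label{mutation}
X^{-\e_k+\sum_i[b_{ik}]_+\e_i}+X^{-\e_k+\sum_i[-b_{ik}]_+\e_i},
\qquad [a]_+=\max(a,0),
\end{equation}
and yields a new quantum seed, whose exchange matrix $\mu_k(B)$ is again
invertible \cite{BZ}. Each seed has its own quantum torus in $\mathcal F$. We
call the basis elements of this torus the \emph{Laurent monomials} of the seed.
By induction they are bar-invariant. Those with nonnegative exponents are the
\emph{cluster monomials}. The algebra $\Aq$ is generated over $\ZZ[v^{\pm1}]$ by
the cluster variables of all seeds.

We write $a\doteq b_1+\dots+b_k$ if $a=v^{r_1}b_1+\dots+v^{r_k}b_k$ for some
integers $r_i$. Elements $a,b$ \emph{quasi-commute} if $ab\doteq ba$.

Mutation at the source $0$ produces
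$x_{p+1}=X^{-\e_0}+X^{-\e_0+\e_1+\e_p}$. This element commutes with
$x_1,\dots,x_p$ up to the same factors as $x_0^{-1}$ does. Since $p+1$ is even,
the seed $(x_1,\dots,x_{p+1})$ again has the matrices $(\Lambda,B)$. So
$x_i\mapsto x_{i+1}$ defines an automorphism $\rho$ of $\mathcal F$, which
permutes the clusters and commutes with the bar-involution. Put
$x_i=\rho^i(x_0)$ for $i\in\ZZ$, and $\omega=\rho^p$. Each
$(x_i,\dots,x_{i+p})$ is a cluster, and
\begin{equation}\label{basic}
x_ix_{i+p}=qx_{i+p}x_i,\qquad x_ix_{i+p+1}=qx_{i+p}x_{i+1}+1 .
\end{equation}

\subsection{The set $\cB$}
The quantum cluster character $M\mapsto X_M$ is a bijection from the rigid
objects of the cluster category of $Q$ to the cluster monomials. It respects
mutation and takes indecomposable summands to factors \cite{Qin,Ru}. Iterated
mutations at sources and sinks run through the transjective component, so the
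$x_i$ correspond to the non-regular indecomposable objects. Hence the $X_E$ with
$E$ regular rigid are the cluster monomials having no factor $x_i$. We call
these monomials, including $1$, \emph{regular}.

The element $X_\delta$ of \cite{DXC} is the sum of the $X^{\e_0-\e_p-B\mathbf a}$
over $\mathbf a=\sum_{i\geq k}\e_i$, $0\le k\le p+1$. Explicitly,
\begin{equation}\label{Xdelta}
X_\delta=X^{\e_0-\e_p}+X^{\e_p-\e_0}+\sum_{k=0}^{p-1}X^{-\e_k-\e_{k+1}} .
\end{equation}
The Chebyshev polynomials of the first kind are given by $F_0=1$ and
$F_m(t+t^{-1})=t^m+t^{-m}$ for $m\geq1$. The set studied in \cite{DXC} is
therefore
\[
\cB=\{\text{cluster monomials}\}\cup
\{F_m(X_\delta)M\mid m\geq1,\ M\text{ a regular cluster monomial}\}.
\]

\subsection{Triangulations of the annulus}\label{annulus}
Take an annulus with $p$ marked points on the outer boundary and one on the
inner boundary. Its universal cover is a strip with marked points $j\in\ZZ$ on
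the lower edge and $\infty_r$, $r\in\ZZ$, on the upper edge. The deck
transformation is $j\mapsto j+p$, $\infty_r\mapsto\infty_{r+1}$. Let $\arc j$ be
the image of the segment from $\infty_0$ to $j$. For $0<j-i\le p$, let
$\arc{i,j}=\arc{i+p,j+p}$ be the image of the segment from $i$ to $j$. The
$\arc{i,i+1}$ are boundary segments. The arcs are the $\arc j$ and the remaining
$\arc{i,j}$. The crossing pairs of arcs are those that can be written as
\begin{enumerate}
\item[(a)] $\arc i$ and $\arc{j+p}$ with $i<j$;
\item[(b)] $\arc j$ and $\arc{i,k}$ with $i<j<k$;
\item[(c)] $\arc{i,k}$ and $\arc{j,l}$ with $i<j<k<l$.
\end{enumerate}
We let $\rho$ act on arcs by adding $1$ to all indices.

A triangulation $T$ is a maximal set of pairwise noncrossing arcs. Each
$\gamma\in T$ is a diagonal of a quadrilateral formed by two triangles, and the
flip at $\gamma$ replaces it by the other diagonal. Column $\gamma$ of the signed
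adjacency matrix $B(T)$ is the sum of two opposite sides of this quadrilateral
minus the sum of the other two, boundary segments being omitted. Any two
triangulations are connected by flips, and a flip changes $B(T)$ by matrix
mutation \cite[Propositions 3.8 and 4.8]{FST}. We orient the annulus so that
$T_0=\{\arc0,\dots,\arc p\}$ has $B(T_0)=B$.

In any triangulation, the triangle on the inner boundary has two sides $\arc i$
and $\arc{i+p}$. After applying a power of $\rho$ we may assume $i=0$. The other
arcs then triangulate the polygon $\Pi$ with vertices $\infty_0,0,1,\dots,p$.

\section{Linear relations and Ptolemy relations in $\Aq$}

For all $i,j\in\ZZ$, define
\begin{equation}\label{ydef}
y_{ij}=x_ix_{j+p}-qx_{i+p}x_j\in\Aq,\qquad
t_i=v^{-1}x_{i+p}x_i^{-1}=vx_i^{-1}x_{i+p}\in\mathcal F .
\end{equation}
The $t_i$ are bar-invariant. By \eqref{basic}, $y_{ii}=0$ and $y_{i,i+1}=1$.
Multiplying out with the two expressions for $t_i$ gives
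\begin{equation}\label{factor}
y_{ij}=v\,x_i(t_j-t_i)x_j=v\,x_{i+p}(t_i^{-1}-t_j^{-1})x_{j+p}.
\end{equation}
Since $t_k-t_i=(t_j-t_i)+(t_k-t_j)$, it follows that for all $i,j,k$,
\begin{equation}\label{additive}
y_{ik}=y_{ij}x_j^{-1}x_k+x_ix_j^{-1}y_{jk}.
\end{equation}

\begin{proposition}\label{linear}
For all $i,j\in\ZZ$, we have
\begin{enumerate}
\item $X_\delta=t_i^{-1}+t_{i+p}$ and $y_{i+p,j+p}=y_{ij}$; thus $\rho$ fixes
$X_\delta$ and $\omega$ fixes $y_{ij}$;
\item $X_\delta x_i=v^{-1}x_{i+p}+vx_{i-p}$ and
$x_iX_\delta=vx_{i+p}+v^{-1}x_{i-p}$;
\item $X_\delta y_{ij}=y_{ij}X_\delta=vy_{i,j+p}+v^{-1}y_{i,j-p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking $j=i+1$ in \eqref{factor}, we get
\begin{equation}\label{step}
t_{i+1}-t_i=v^{-1}x_i^{-1}x_{i+1}^{-1},\qquad
t_i^{-1}-t_{i+1}^{-1}=v^{-1}x_{i+p}^{-1}x_{i+p+1}^{-1}=t_{i+p+1}-t_{i+p}.
\end{equation}
So $t_i^{-1}+t_{i+p}$ does not depend on $i$. For $i=0$ it equals
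$t_0^{-1}+t_0+\sum_{k=0}^{p-1}(t_{k+1}-t_k)$, which is \eqref{Xdelta}. Hence
$t_i^{-1}-t_j^{-1}=t_{j+p}-t_{i+p}$, and \eqref{factor} gives
$y_{ij}=y_{i+p,j+p}$. This proves (1).

For (2), multiply $X_\delta=t_i+t_{i-p}^{-1}$ by $x_i$ on either side. By (2) and
\eqref{ydef}, we have $y_{ij}X_\delta=vy_{i,j+p}+v^{-1}y_{i,j-p}$ and
$X_\delta y_{ij}=vy_{i-p,j}+v^{-1}y_{i+p,j}$. These agree by (1).
\end{proof}

\begin{corollary}\label{cheb}
The element $X_\delta$ lies in $\Aq$, and for $m\geq1$,
\[
F_m(X_\delta)x_i=v^{-m}x_{i+mp}+v^mx_{i-mp}.
\]
\end{corollary}

\begin{proof}
For the first claim take $j=i+1$ in Proposition~\ref{linear}(3). By part (2),
the elements $s_r=v^{-r}x_{i+rp}$ satisfy $X_\delta s_r=s_{r+1}+s_{r-1}$. Hence
$F_m(X_\delta)s_0=s_m+s_{-m}$.
\end{proof}

Put $X_{\arc j}=x_j$ and $X_{\arc{i,j}}=v^{1-\epsilon(j-i)}y_{ij}$ for
$0<j-i\le p$. In particular, boundary segments receive the value $1$.

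\begin{lemma}\label{commute}
\begin{enumerate}
\item For $0<j-i\le p$, the element $X_{\arc{i,j}}$ is nonzero and bar-invariant,
and $y_{ji}\doteq-y_{ij}$.
\item If two arcs $\alpha,\beta$ do not cross, then $X_\alpha$ and $X_\beta$
quasi-commute.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Using $\rho$, assume $i=0$. For $0\le k<m\le p$ we have
\begin{equation}\label{parity}
\Lambda(\e_0,\e_k+\e_{k+1})=\Lambda(\e_k+\e_{k+1},\e_m)=1 .
\end{equation}
So \eqref{factor} and \eqref{step} give
\begin{equation}\label{fan}
X_{\arc{0,j}}=v^{2-\epsilon(j)}\sum_{k=0}^{j-1}x_0X^{-\e_k-\e_{k+1}}x_j
=\sum_{k=0}^{j-1}X^{\e_0+\e_j-\e_k-\e_{k+1}} .
\end{equation}
This is nonzero and bar-invariant. Moreover $y_{ji}=-q\,\overline{y_{ij}}$ by
\eqref{factor}.

(2) Two noncrossing arcs $\arc i,\arc j$ have $|i-j|\le p$, so $x_i$ and $x_j$
lie in a common cluster. Otherwise we may assume $\alpha=\arc{0,j}$. By
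\eqref{parity} and \eqref{fan}, for $j\le m\le p$ there is an integer $c_m$ with
$X_\alpha x_m=q^{c_m}x_mX_\alpha$. Applying powers of $\omega$ extends this to all
$m\in J=\{j,\dots,p\}+p\ZZ$, with $c_{m+p}=c_m$. This settles the case
$\beta=\arc m$. If $\beta=\arc{k,l}$, we may assume by symmetry that $l-k\geq j$.
Then $k,l\in J$, since the arcs do not cross. Both terms of
$y_{kl}=x_kx_{l+p}-qx_{k+p}x_l$ therefore commute with $X_\alpha$ up to the same
factor $q^{c_k+c_l}$.
\end{proof}

\begin{lemma}\label{ptolemy}
The crossing pairs of Section~\ref{annulus} satisfy, respectively,
\begin{enumerate}
\item[(a)] $x_ix_{j+p}=qx_{i+p}x_j+y_{ij}$;
\item[(b)] $x_jy_{ik}\doteq y_{ij}x_k+x_iy_{jk}$;
\item[(c)] $y_{ik}y_{jl}\doteq y_{ij}y_{kl}+y_{jk}y_{il}$.
\end{enumerate}
If $l-i>p$ in {\rm(c)}, then $l-i<2p$ and
$y_{il}\doteq X_\delta X_{\arc{i,l-p}}+X_{\arc{l-2p,i}}$.
\end{lemma}

\begin{proof}
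Relation (a) is the definition of $y_{ij}$. For (b), multiply \eqref{additive} on
the left by $x_j$, which quasi-commutes with $y_{ij}$ and $x_i$.

For (c), put $a=t_j-t_i$, $b=t_k-t_j\neq0$ and $c=t_l-t_k$. By \eqref{factor},
the identity $(a+b)b^{-1}(b+c)=(a+b+c)+ab^{-1}c$ becomes
\begin{equation}\label{ncptolemy}
y_{ik}y_{jk}^{-1}y_{jl}=y_{il}-y_{ij}y_{kj}^{-1}y_{kl}.
\end{equation}
Now multiply on the left by $y_{jk}\doteq-y_{kj}$, which quasi-commutes with
$y_{ik}$ and $y_{ij}$.

Finally, $l-i<(k-i)+(l-j)\le2p$. Proposition~\ref{linear}(3) gives
$vy_{il}=X_\delta y_{i,l-p}-v^{-1}y_{i,l-2p}$, and Lemma~\ref{commute}(1) applies
to the last term.
\end{proof}

The bar-involution gives relations of the same form for the products in the
opposite order. We use them without further comment.

\begin{proposition}\label{clusters}
The clusters of $\Aq$ are the sets $X_T=\{X_\gamma\mid\gamma\in T\}$, where $T$
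runs over the triangulations. The regular cluster monomials are those whose
factors all have the form $X_{\arc{i,j}}$.
\end{proposition}

\begin{proof}
Suppose that $X_T$ is a cluster with exchange matrix $B(T)$, as is true for
$T_0$. Let a flip replace $\gamma\in T$ by $\gamma'$. No arc has both ends on the
inner boundary, so the quadrilateral around $\gamma$ has a lift with vertices
\[
\{\infty_{-1},\infty_0,i,j\},\qquad\{\infty_0,i,j,k\}\qquad\text{or}\qquad
\{i,j,k,l\},
\]
where the integers differ by at most $p$. In these three cases,
Lemma~\ref{ptolemy}(a), (b), (c) give
\[
X_{\gamma'}=v^rX_T^{\mathbf a-\e_\gamma}+v^sX_T^{\mathbf c-\e_\gamma}
\]
for some $r,s\in\ZZ$, where $\mathbf a$ and $\mathbf c$ record the two pairs of
opposite sides. By inspection, no arc belongs to both pairs. Column $\gamma$ of
$B(T)$ is $\pm(\mathbf a-\mathbf c)$, and it is nonzero. As $X_{\gamma'}$ is
bar-invariant, $r=s=0$. So $X_{\gamma'}$ is the variable given by
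\eqref{mutation}. Thus mutations are flips, and the first claim follows. The
second holds because $\omega$ fixes each $X_{\arc{i,j}}$ and no $x_k$.
\end{proof}

\section{Bases of $\Aq$}

\subsection{The atomic basis}

\begin{definition}
An element of $\Aq$ is positive if, for every cluster, it is a
$\ZZ_{\geq0}[v^{\pm1}]$-combination of Laurent monomials of that cluster. A
$\ZZ[v^{\pm1}]$-basis is atomic if its $\ZZ_{\geq0}[v^{\pm1}]$-span is the set of
positive elements.
\end{definition}

\begin{proposition}\label{positive}
All elements of $\cB$ are positive.
\end{proposition}

\begin{proof}
Fix a triangulation $T$. Since $\rho$ preserves $\cB$, we may assume that
$\arc0,\arc p\in T$. Let $P$ be the $\ZZ_{\geq0}[v^{\pm1}]$-span of the Laurent
monomials of $X_T$. It is closed under sums and products, and contains $x_0^{-1}$
and $x_p^{-1}$.

We first show that $X_{ab}\in P$ for each side or diagonal $ab$ of $\Pi$, by
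induction on the number of diagonals of $T$ crossing it. If there are none, then
$X_{ab}\in X_T\cup\{1\}$. Otherwise let $acd$ be the first triangle of $T$
traversed by $ab$. Lemma~\ref{ptolemy}(b) or (c) gives
\[
X_{ab}\doteq X_{cd}^{-1}X_{ac}X_{bd}+X_{cd}^{-1}X_{ad}X_{bc}.
\]
Both $bc$ and $bd$ cross fewer diagonals of $T$ than $ab$ does, so $X_{ab}\in P$.
Hence $x_j\in P$ and $y_{ij}\in P$ for $0\le i\le j\le p$.

Next, \eqref{ydef}, \eqref{additive} and $y_{i+p,j+p}=y_{ij}$ give
\begin{align*}
x_{j+p}&=x_0^{-1}(qx_px_j+y_{0j}),&
y_{0,j+p}&=y_{0p}x_p^{-1}x_{j+p}+x_0x_p^{-1}y_{0j},\\
x_{i-p}&=(qx_ix_0+y_{ip})x_p^{-1},&
y_{i-p,p}&=y_{ip}x_0^{-1}x_p+x_{i-p}x_0^{-1}y_{0p}.
\end{align*}
By induction, the first line shows that $x_j,y_{0j}\in P$ for all $j\geq0$. The
second shows that $x_i,y_{ip}\in P$ for all $i\le p$. Every remaining arc has the
form $\arc{i,k}$ with $0<i<p<k$, and then
\[
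y_{ik}=y_{ip}x_p^{-1}x_k+x_ix_p^{-1}y_{0,k-p}\in P .
\]
So $P$ contains all cluster variables. By Corollary~\ref{cheb}, it also contains
$F_m(X_\delta)=(v^{-m}x_{mp}+v^mx_{-mp})x_0^{-1}$ for $m\geq1$.
\end{proof}

In particular, each $f\in\Aq$ has a Laurent expansion in each cluster $X_T$,
which we call its $T$-expansion. Setting $v=1$ in the $T_0$-expansion gives a ring
homomorphism from $\Aq$ to the real functions on $\Omega=\mathbb R_{>0}^{2n}$.
Let $\nu(f)$ be the value of $f$ at $(1,\dots,1)$. It is a positive integer when
$f$ is a nonzero positive element.

\begin{proposition}\label{span}
The set $\cB$ spans $\Aq$ over $\ZZ[v^{\pm1}]$.
\end{proposition}

\begin{proof}
Call the cluster variables and $X_\delta$ \emph{letters}. Say that two letters
cross if they belong to crossing arcs, or if they are $X_\delta$ and some $x_i$.
Noncrossing letters quasi-commute, by Lemma~\ref{commute} and
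Proposition~\ref{linear}(3). For a word $W$ in the letters, let $d(W)$ count its
letters of the form $x_i$. We show that $W$ lies in the span of $\cB$ by
lexicographic induction on $(d(W),\nu(W))$.

Suppose that no two letters of $W$ cross. Up to a power of $v$, the word is then
a cluster monomial or equals $X_\delta^kM$ with $M$ regular. As $X_\delta^k$ is an
integer combination of the $F_m(X_\delta)$, we are done.

Otherwise choose two crossing letters as close together in $W$ as possible. The
letters between them cross neither, so we may assume that the two are adjacent.

If they are not both of the form $x_i$, apply Proposition~\ref{linear}(2) or
Lemma~\ref{ptolemy}(b), (c), expanding $y_{il}$ when $l-i>p$. We get
$W\doteq W_1+\dots+W_k$ with $k\in\{2,3\}$ and words $W_s$ such that
$d(W_s)=d(W)$. The positive integers $\nu(W_s)$ add up to $\nu(W)$. Each is
therefore smaller than $\nu(W)$, and induction applies.

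If they are $x_i$ and $x_{j+p}$ with $i<j$, apply Lemma~\ref{ptolemy}(a). By
\eqref{basic}, the ratio $\nu(x_{k+p})/\nu(x_k)$ increases strictly with $k$, so
$\nu(y_{ij})>0$. The term $x_{i+p}x_j$ thus gives a word with the same $d$ and
smaller $\nu$. By Proposition~\ref{linear}(3) and Lemma~\ref{commute}(1),
$y_{ij}$ is a $\ZZ[v^{\pm1}][X_\delta]$-combination of elements $X_{\arc{k,l}}$.
So the term $y_{ij}$ gives words with smaller $d$. Again induction applies.
\end{proof}

We write $f\le g$ if this inequality holds at $v=1$ everywhere on $\Omega$. The
cluster variables are strictly positive functions, so the Laurent monomials of any
cluster are also functions on $\Omega$. By clearing denominators, we see that each
$T$-expansion specializes to an identity of functions. At $v=1$ each mutation is
a bijection of the positive orthant. Hence every cluster maps $\Omega$ onto
$\mathbb R_{>0}^{2n}$.

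A Laurent monomial $Y$ \emph{occurs} in an expansion if its coefficient is
nonzero. Suppose that $f$ is positive. Then $Y$ occurs in the $T$-expansion of $f$
if and only if it does so at $v=1$, and its coefficient is a power of $v$ if and
only if that coefficient specializes to $1$. If $Y$ occurs, then $Y\le f$. If $f$
is also fixed by $\omega$, then $\omega^rY$ occurs in the $\omega^rT$-expansion of
$f$, and so
\begin{equation}\label{twist}
\omega^rY\le f\qquad\text{for all }r\in\ZZ .
\end{equation}

\begin{lemma}\label{compare}
If $M$ and $M'$ are cluster monomials and $M\le M'$, then $M=M'$.
\end{lemma}

\begin{proof}
Write $M'=X_T^{\mathbf a}$. If $X_T^{\mathbf c}$ occurs in the $T$-expansion of
$M$, then $X_T^{\mathbf c}\le M\le X_T^{\mathbf a}$. A Laurent monomial bounded on
the positive orthant is constant, so $\mathbf c=\mathbf a$. Thus $M=g(v)M'$ with
$g\in\ZZ_{\geq0}[v^{\pm1}]$ and $g(1)=1$. Bar-invariance gives $g=1$.
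\end{proof}

Put $t=t_0$ and $w=t_p-t_0$. By Proposition~\ref{linear}(1) and \eqref{factor}, at
$v=1$ we have
\begin{equation}\label{tw}
X_\delta=t+t^{-1}+w,\qquad t=\frac{x_p}{x_0},\qquad w=\frac{y_{0p}}{x_0x_p}.
\end{equation}

\begin{lemma}\label{limits}
At each point of $\Omega$ there is a real number $\lambda>1$ such that, as
$r\to\pm\infty$,
\[
\omega^rx_i\to\infty\quad(i\in\ZZ),\qquad
\omega^rt\to\lambda^{\pm1},\qquad\omega^rw\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{tw} we have $X_\delta>2$, so $X_\delta=\lambda+\lambda^{-1}$ with
$\lambda>1$. Fix $i$. Proposition~\ref{linear}(2) gives
$x_{i+rp}=\alpha\lambda^r+\beta\lambda^{-r}$ for some real $\alpha,\beta$. Both
are positive, because $\alpha+\beta=x_i>0$ and
\[
\alpha\beta(\lambda-\lambda^{-1})^2=x_{i-p}x_{i+p}-x_i^2=y_{i-p,i}>0 .
\]
Since $\omega$ fixes $y_{0p}$, the three limits follow.
\end{proof}

\begin{lemma}\label{separate}
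Let $\cB'\subset\cB$ be finite and let $b\in\cB'$. There is a Laurent monomial of
some cluster whose coefficient is a power of $v$ in the expansion of $b$, and zero
in the expansion of every other element of $\cB'$.
\end{lemma}

\begin{proof}
By Proposition~\ref{positive}, we may compute coefficients at $v=1$. The elements
of $\cB$ are of two kinds. Those of the first kind are the non-regular cluster
monomials $N$. By Lemma~\ref{limits}, they satisfy $\omega^rN\to\infty$ pointwise
as $r\to\infty$. Those of the second kind are the $F_m(X_\delta)M$ with $m\geq0$
and $M$ regular. They are fixed by $\omega$.

\emph{Case 1: $b$ is of the first kind.} We take $b$ itself, in a cluster
containing its factors. Suppose that it occurs in $b'\in\cB$. Since
$\omega^rb\to\infty$, \eqref{twist} shows that $b'$ is not of the second kind. So
$b'$ is a cluster monomial with $b\le b'$, and $b'=b$ by Lemma~\ref{compare}.

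\emph{Case 2: $b=F_m(X_\delta)M$ is of the second kind.} Applying a power of
$\rho$, we may assume that the arcs of $M$ lie in $\Pi$. They do not cross
$\arc{0,p}$. Choose a triangulation $T$ containing them together with $\arc0$,
$\arc p$ and, if $p>1$, $\arc{0,p}$. Then $t$ and $w$ are multiplicatively
independent Laurent monomials of $X_T$. By \eqref{tw}, each $F_{m'}(X_\delta)$ is
a polynomial in $t^{\pm1}$ and $w$ which reduces to $F_{m'}(t+t^{-1})$ at $w=0$.
Hence, for $m'\geq0$,
\begin{equation}\label{kronecker}
\text{the coefficient of $t^m$ in $F_{m'}(X_\delta)$ is $1$ if $m'=m$, and $0$
otherwise.}
\end{equation}
Let $Y=t^mM$. For every $r$, the monomial $\omega^rY$ has coefficient $1$ in the
$\omega^rT$-expansion of $b$. As $\cB'$ is finite, it suffices to prove the
following claim: if $\omega^rY$ occurs in the $\omega^rT$-expansion of $b'\in\cB$
for infinitely many $r>0$, then $b'=b$.

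For these $r$ we have $(\omega^rt)^mM\le b'$. In the limit,
$M\le\lambda^mM\le b'$. If $b'$ were of the first kind, Lemma~\ref{compare} would
give $b'=M$, which is of the second kind. So $b'=F_{m'}(X_\delta)M'$ with $M'$
regular.

Since $\omega$ fixes $b'$, the monomial $Y$ occurs in the $T$-expansion of $b'$.
It is therefore the product of a monomial $t^kw^l$ occurring in
$F_{m'}(X_\delta)$, where $l\geq0$, and a monomial occurring in $M'$. The latter
is $t^{m-k}w^{-l}M$, so \eqref{twist} gives
\[
(\omega^rt)^{m-k}(\omega^rw)^{-l}M\le M'\qquad\text{for all }r\in\ZZ .
\]
Fix a point of $\Omega$. Let $r\to+\infty$ if $m\geq k$, and $r\to-\infty$ if
$m<k$. By Lemma~\ref{limits}, both factors in front of $M$ are eventually at least
$1$. Hence $M\le M'$, and $M'=M$ by Lemma~\ref{compare}. Now $t^m$ occurs in
$F_{m'}(X_\delta)$, so $m'=m$ by \eqref{kronecker}. Thus $b'=b$.
\end{proof}

\begin{theorem}[\cite{DXC}]\label{main}
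For every $n\geq1$, the elements of $\cB$ are bar-invariant and form an atomic
$\ZZ[q^{\pm\frac12}]$-basis of $\Aq$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cheb}, $\cB\subset\Aq$. Cluster monomials and $X_\delta$ are
bar-invariant, and $X_\delta$ commutes with the regular cluster monomials by
Proposition~\ref{linear}(3). So the elements of $\cB$ are bar-invariant. They are
positive and span $\Aq$, by Propositions~\ref{positive} and~\ref{span}.

Let $f=\sum_{b\in\cB'}c_bb$, with $\cB'\subset\cB$ finite and
$c_b\in\ZZ[v^{\pm1}]$. By Lemma~\ref{separate}, each $c_b$ is, up to a power of
$v$, a coefficient in the expansion of $f$ in some cluster. If $f=0$, then all
$c_b$ vanish, so $\cB$ is a basis. If $f$ is positive, then all $c_b$ lie in
$\ZZ_{\geq0}[v^{\pm1}]$, so $\cB$ is atomic.
\end{proof}

\begin{remark}
In \cite{DXC}, the parameter $q$ is also specialized to the cardinality of a
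finite field. The conclusions of Propositions~\ref{positive} and~\ref{span} and of
Lemma~\ref{separate} persist when $v$ is replaced by a positive real number. So
$\cB$ remains an atomic basis after this specialization.
\end{remark}

\subsection{A second bar-invariant basis}
The Chebyshev polynomials of the second kind are
$S_m=\sum_{0\le k\le m/2}F_{m-2k}$. Let $\mathcal S$ be defined like $\cB$, with
$S_m$ in place of $F_m$.

\begin{corollary}[\cite{DXC}]
The elements of $\mathcal S$ are bar-invariant and positive, and they form a
$\ZZ[q^{\pm\frac12}]$-basis of $\Aq$.
\end{corollary}

\begin{proof}
Case 2 of Lemma~\ref{separate} shows that different pairs $(m,M)$ give different
elements $F_m(X_\delta)M$ of $\cB$. So $\mathcal S$ is obtained from $\cB$ by a
unitriangular matrix with nonnegative integer entries, and Theorem~\ref{main}
applies.
\end{proof}

\end{document}
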